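\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.8cm]{geometry}

\begin{document}
\title{A rigorous bound on the critical frequency for phonon localization via a stopped random walk expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a simple cubic lattice of unit masses joined by springs whose force constants are independent and uniform on $[1/2,3/2]$. The squared frequencies fill the interval $[0,18]$, and published transfer-matrix data place the localization-delocalization transition at $\omega_{\text{c}}^2=12.54\pm0.03$. We prove that $\omega_{\text{c}}^2\le 14.8$. All modes above this value are exponentially localized, and the reduced localization length of a bar of any width $M$ obeys $\Lambda_M<100/M$ there. The proof gives a localization criterion that involves only moments of a single force constant and one lattice integral, and we evaluate it by hand. The bound is one-sided and does not determine the critical exponent.
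\end{abstract}

Anderson localization \cite{And58} of electrons in three dimensions is known through two kinds of result. Finite-size scaling of transfer matrix method (TMM) data gives precise critical parameters \cite{SleO99}, but it rests on a scaling hypothesis. Multiscale analysis \cite{FroS83} and the fractional moment method \cite{AizM93,Aiz94} give proofs, but seldom numbers. Schenker \cite{Sch15} has obtained an explicit threshold at large disorder, and Elgart \cite{Elg09} has approached the renormalized band edge in the limit of weak disorder. A recent preprint reports a proof of extended states, again for sufficiently weak disorder \cite{OAI26}. At a given moderate disorder, the finite-volume criteria of Aizenman et al.\ \cite{AizSFH01} can in principle certify a given energy, but they require disorder averages of Green's functions in a box as input.

For phonons, the localization-delocalization transition (LDT) has been studied numerically by Akita and Ohtsuki \cite{AkiO98} and by Monthus and Garel \cite{MonG10}, among others. Pinski and R\"omer \cite{PinR11} estimated $\omega_{\text{c}}^2=12.54\pm0.03$ and $\nu\approx1.55$ for box-distributed springs of mean $1$ and width $\Delta k=1$. Later work gave phase diagrams \cite{PinSR12,MosRS26} and the value $\nu=1.550^{+0.020}_{-0.017}$ \cite{PinSWR12}. Proofs of localization for lattice waves near a spectral edge go back to Faris \cite{Far87} and to Figotin and Klein \cite{FigK94}. Ammari et al.\ \cite{AmmFJQU26} have recently treated the upper edge of a related resonator model. Their interval has unspecified width at fixed disorder and is explicit when the disorder is sufficiently weak or strong. We know of no earlier result that proves localization on a specified frequency interval for the model of \cite{PinR11}.

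Here we supply such an interval. With unit masses, the displacements $u_x$ at the sites $x\in\mathbb{Z}^3$ obey
\begin{equation}
\omega^2u_x=\sum_{y:\,|x-y|=1}k_{xy}(u_x-u_y), \label{equ-dyna}
\end{equation}
where $|\cdot|$ is the $\ell^1$ distance and the force constants are independent and uniform on $[1/2,3/2]$. We write $E=\omega^2$ and denote the disorder average by $\langle\cdot\rangle$. Reversing the sign of $u$ on one sublattice turns (\ref{equ-dyna}) into $Hu=Eu$, with
\begin{equation}
H=\sum_e k_e\,\phi_e\phi_e^{\rm T},\qquad \phi_e=\delta_x+\delta_y\quad\text{for the spring } e=\{x,y\}.
\end{equation}
The ordered lattice $H_0$, with all $k_e=1$, has spectrum $[0,12]$. Since $0\le H\le\frac32H_0$ and arbitrarily large regions with all $k_e$ near $3/2$ occur, the spectrum of $H$ is almost surely $[0,18]$. We define $\omega_{\text{c}}^2$ as the infimum of the values above which all modes are exponentially localized. Our result is the following.

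\medskip
\noindent\emph{Let $P_I$ be the spectral projection of $H$ onto $I=(14.8,19)$. There is a constant $C$ such that
\begin{equation}
\Big\langle\sup_{|\Phi|\le1}\big|\big(\Phi(H)P_I\big)(x,y)\big|\Big\rangle\le C\,\mathrm{e}^{-|x-y|/100}\qquad\text{for all }x,y, \label{equ-main}
\end{equation}
where $\Phi$ runs over Borel functions. Almost surely the spectrum in $I$ is pure point and has a basis of exponentially decaying modes, so that $\omega_{\text{c}}^2\le14.8$. For a bar of any width $M$ with free side faces, the TMM localization length satisfies
\begin{equation}
\lambda(M,\omega^2)<100\qquad\text{for every }\omega^2\ge14.8. \label{equ-bar}
\end{equation}}

We first move the disorder onto the diagonal by using the springs as coordinates. Two springs are called neighbours, $e\sim f$, if they share exactly one mass. Each spring has ten neighbours, and $d(e,f)$ is the corresponding graph distance. For a finite set $S$ of springs, let $A_S$ be its adjacency matrix and let $H_S$ be the part of $H$ with $e\in S$. For $E>3$ we set
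\begin{equation}
V_e=\frac{E}{k_e}-2,\qquad W_e=\frac1{V_e}>0,\qquad G_S=(V-A_S)^{-1}.
\end{equation}
Entries of $G_S$ with an index outside $S$ are taken to be zero. The inverse exists almost surely, because the determinant is a non-zero polynomial in the $V_e$. As $\phi_e^{\rm T}\phi_f=2\delta_{ef}+A_S(e,f)$, the Woodbury identity gives
\begin{equation}
\mathcal{G}_S(x,y)\equiv(E-H_S)^{-1}(x,y)=\frac1E\Big[\delta_{xy}+\sum_{e\ni x}\sum_{f\ni y}G_S(e,f)\Big]. \label{equ-wood}
\end{equation}
It is therefore enough to prove decay of $G_S$.

Resonances are controlled by a fractional moment bound of the kind introduced in \cite{AizM93}, for which we need good constants. Let $0<s<1$ and $\varepsilon=1-s$. For $e\ne f$ and non-negative functions $\varphi,\psi$, with all other variables held fixed,
\begin{align}
\iint\varphi(V_e)\psi(V_f)\,|G_S(e,f)|^s\,\mathrm{d}V_e\,\mathrm{d}V_f&\le\|\varphi\|_1\|\psi\|_1+\frac2\varepsilon\|\varphi\|_2\|\psi\|_2, \label{equ-off}\\
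\int\varphi(V_e)\,|G_S(e,e)|^s\,\mathrm{d}V_e&\le\|\varphi\|_1+\frac2\varepsilon\|\varphi\|_\infty. \label{equ-diag}
\end{align}
Both follow from the pointwise inequality
\begin{equation}
|v|^{-s}\le1+s\int_0^1\mathbf{1}(|v|<h)\,h^{-s-1}\,\mathrm{d}h. \label{equ-layer}
\end{equation}
For (\ref{equ-diag}) we take $v=1/G_S(e,e)$. This is $V_e$ minus a constant, so the set $|v|<h$ has weight at most $2h\|\varphi\|_\infty$.

For (\ref{equ-off}), the Schur complement formula gives $G_S(e,f)=\tau/[(V_e-\alpha)(V_f-\alpha')-\tau^2]$, where $\alpha,\alpha',\tau$ are real and do not depend on $V_e,V_f$. We may assume $\tau\neq0$. Under the weight $\varphi\psi$, the variable $v=1/G_S(e,f)$ has density
\begin{equation}
|\tau|\int\varphi(\alpha+z)\,\psi\Big(\alpha'+\frac{\tau^2+\tau v}{z}\Big)\frac{\mathrm{d}z}{|z|}\le\frac{\|\varphi\|_2\|\psi\|_2}{|1+v/\tau|^{1/2}}.
\end{equation}
Here we used the Cauchy-Schwarz inequality and the substitution $z\to1/z$, as in the method of Kunz and Souillard \cite{KunS80}. The set $|v|<h$ thus has weight at most $2h\|\varphi\|_2\|\psi\|_2\,\chi(h/|\tau|)$, where
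\[
\chi(t)=\frac{\sqrt{1+t}-\sqrt{1-t}}{t}\le1+\frac{t^2}2\quad(t\le1),\qquad
\chi(t)=\frac{\sqrt{t+1}+\sqrt{t-1}}{t}\le\frac2{\sqrt t}\quad(t\ge1).
\]
It follows that $\int_0^\infty(\chi-1)_+\,\mathrm{d}t/t\le\frac14+2-\ln4<1$. The integral term of (\ref{equ-layer}) then contributes at most $2\|\varphi\|_2\|\psi\|_2\,s(\varepsilon^{-1}+1)$. Since $s(\varepsilon^{-1}+1)\le\varepsilon^{-1}$, this proves (\ref{equ-off}).

We can now state the localization criterion. It holds for any bounded density of force constants supported in an interval $[k_-,k_+]\subset(0,\infty)$, provided $E>2k_+$. Choose a reference weight $0<w<1/10$. Let $p$ be the sum of $w^n$ over all walks of $n\ge1$ steps between neighbouring springs that start at a given spring and end on their first return to it. With $\rho$ the density of $V_e$ and $\varphi_j(V)=(wV)^{-j}\rho(V)$, we define
\begin{equation}
a_j=\|\varphi_j\|_1=\langle(W_e/w)^j\rangle,\qquad b_j=\|\varphi_j\|_2,\qquad c_j=\|\varphi_j\|_\infty.
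\end{equation}
Next choose positive numbers $\mu,\theta,\beta$ with $\theta^s\le\mathrm{e}^{-\mu}$, and a sequence $1=t_0=t_1\ge\dots\ge t_N>t_{N+1}=0$, such that
\begin{equation}
t_ja_j\le\theta,\qquad t_jb_j\le\beta\qquad(1\le j\le N). \label{equ-cond}
\end{equation}
For any positive sequence $\eta_r$, and with $\zeta=4^4/5^5$, we put
\begin{gather}
F_j=\frac{a_j}{\theta}+\frac{2\beta b_j}{\varepsilon\theta^2},\qquad D_j=\max\Big\{F_j,\ \frac{a_j}{\theta}+\frac{2c_j}{\varepsilon\theta}\Big\},\\
K_1=s\sum_{j=1}^N(t_j-t_{j+1})\,p^j\sum_{i\ge1}\ \sup_{r\ge i}\ \eta_r^{-\varepsilon/s}(\theta\mathrm{e}^{\mu})^r\big[(8r-7)F_j+9D_j\big], \label{equ-K1}\\
K_2=0.763\,(\varepsilon+2c_0)\ \sup_{r\ge2}\ r(8r+2)\,\eta_r\,(\mathrm{e}^{\mu}/\zeta)^r. \label{equ-K2}
\end{gather}
\emph{If $K=K_1+K_2<1$, then for every finite $S$ and all $e,f\in S$,
\begin{equation}
\langle|G_S(e,f)|^s\rangle\le\frac{C_0+1}{1-K}\,\mathrm{e}^{-\mu d(e,f)},\qquad C_0=\Big(\frac{w}{1-10w}\Big)^s. \label{equ-crit}
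\end{equation}}

The proof starts from the locator expansion of \cite{And58}. As in the parabolic Anderson model \cite{GarM90}, the average weight of a walk depends only on how often each spring is used. As in \cite{AizSFH01}, we restore independence by removing a set of variables. The new step is to stop the walk, gradually, once it has used one spring too often, and then to remove exactly the springs it has visited.

Fix two springs $e_0,e_*\in S$. The definition of $G_S$ gives
\begin{equation}
G_S(e,e_*)=W_e\,\delta_{ee_*}+W_e\sum_{f\sim e}G_S(f,e_*). \label{equ-row}
\end{equation}
For a walk $\pi=(e_0,\dots,e_n)$ in $S$, let $n_f$ be the number of its departures from $f$. We consider only walks with all $n_f\le N$, and give them the weight $P(\pi)=\prod_ft_{n_f}W_f^{n_f}$. Suppose that $\pi$ ends at $e$, and write $j=n_e$. We leave a fraction $1-t_{j+1}/t_j$ of the term $P(\pi)G_S(e,e_*)$ unexpanded and apply (\ref{equ-row}) to the rest. This produces exactly the weights of the walks that are one step longer. We begin with the walk of no steps. Because $t_{N+1}=0$, the procedure ends after finitely many steps, and we obtain the identity
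\begin{equation}
G_S(e_0,e_*)=X+\sum_{R}\sum_{e\in R}\Theta_{R,e}\,G_S(e,e_*). \label{equ-exp}
\end{equation}
Here $X$ is the sum of $P(\pi)(t_{j+1}/t_j)W_{e_*}$ over walks ending at $e_*$. The coefficient $\Theta_{R,e}\ge0$ is the sum of $P(\pi)(1-t_{j+1}/t_j)$ over walks that end at $e$ and whose set of visited springs is $R$. Only $j\ge1$ contributes to $\Theta_{R,e}$, since $t_0=t_1$. Hence $R$ is a connected set containing $e_0$, its size $r=|R|$ is at least $2$, and $1\le n_f\le N$ for all $f\in R$.

A walk of $n$ steps in $X$ visits more than $d(e_0,e_*)$ springs. By independence and (\ref{equ-cond}), its average weight is at most $w^{n+1}\theta^{d(e_0,e_*)}$. There are at most $10^n$ such walks, so
\begin{equation}
\langle X^s\rangle\le\langle X\rangle^s\le C_0\,\mathrm{e}^{-\mu d(e_0,e_*)}. \label{equ-X}
\end{equation}
In the other terms of (\ref{equ-exp}) with $e_*\notin R$, we insert the resolvent identity
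\begin{equation}
G_S(e,e_*)=\sum_{f\in R}\ \sum_{f'\sim f,\ f'\notin R}G_S(e,f)\,G_{S\setminus R}(f',e_*). \label{equ-exit}
\end{equation}
The last factor does not depend on the springs in $R$, and $d(e_0,f')\le r$.

Let $\ell_f$ be the number of neighbours of $f$ outside $R$ if $e_*\notin R$, and let $\ell_f=\delta_{fe_*}$ otherwise. A connected set contains at least $r-1$ neighbouring pairs, so in both cases
\begin{equation}
\sum_{f\in R}\ell_f\le10r-2(r-1)=8r+2,\qquad \ell_e\le9. \label{equ-ell}
\end{equation}
Let $T$ be the maximum of $\mathrm{e}^{\mu d(e,f)}\langle|G_S(e,f)|^s\rangle$ over all subsets $S$ of a fixed finite set and all $e,f\in S$. It is finite by (\ref{equ-off}) and (\ref{equ-diag}). We raise (\ref{equ-exp}) to the power $s$, use $|\sum z_i|^s\le\sum|z_i|^s$, and average first over the springs in $R$. For the $S,e_0,e_*$ that attain the maximum, (\ref{equ-X}) and (\ref{equ-exit}) give
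\begin{equation}
T\le C_0+\max(1,T)\sum_{R}\mathrm{e}^{\mu r}\sum_{e,f\in R}\ell_f\,\big[\Theta_{R,e}^s\,|G_S(e,f)|^s\big]_R. \label{equ-rec}
\end{equation}
Here $[\cdot]_R$ is the essential supremum, over the springs outside $R$, of the average over the springs in $R$. We show that the sum in (\ref{equ-rec}) is at most $K$, using the weighted arithmetic-geometric mean inequality
\begin{equation}
\Theta_{R,e}^s\le s\,\eta_r^{-\varepsilon/s}\,\Theta_{R,e}+\varepsilon\,\eta_r. \label{equ-young}
\end{equation}

The first term of (\ref{equ-young}) is a sum over walks, which we treat one at a time. Take a walk of $n$ steps with $n_e=j$. For $f\ne e$, we integrate over $V_e$ and $V_f$ using (\ref{equ-off}) with $\varphi=\varphi_j$ and $\psi=\varphi_{n_f}$. The resulting bound does not depend on the other $r-2$ springs of $R$, which we then average using (\ref{equ-cond}). The result is at most
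\[
(t_j-t_{j+1})\,w^n\,\theta^{r-2}\Big(a_j\theta+\frac2\varepsilon b_j\beta\Big)=(t_j-t_{j+1})\,w^n\,\theta^rF_j.
\]
For $f=e$, equation (\ref{equ-diag}) gives the same bound with $D_j$ in place of $F_j$. By (\ref{equ-ell}) and $D_j\ge F_j$, the sum over $f$ with weights $\ell_f$ is at most
\[
(t_j-t_{j+1})\,w^n\,\theta^r\big[(8r-7)F_j+9D_j\big].
\]

To sum over walks, we cut each one at its first visit to its endpoint $e$. Suppose that the initial piece visits $i$ distinct springs, so that $i\le r$. This piece ends at the moment when the $i$th distinct spring is reached. For fixed $i$, the possible pieces are therefore disjoint events for the simple random walk on the springs. As $w<1/10$, their weights $w^{\text{length}}$ sum to at most $1$. The rest of the walk consists of $j$ successive returns to $e$, of total weight at most $p^j$. The first term of (\ref{equ-young}) thus contributes at most $K_1$.

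For the second term, (\ref{equ-off}), (\ref{equ-diag}) and $b_0^2\le c_0$ give $[|G_S(e,f)|^s]_R\le1+2c_0/\varepsilon$. The sums over $e$ and $f$ give a factor of at most $r(8r+2)$. We count the sets $R$ by the usual percolation argument \cite{Kes82}. A connected set of $r$ springs touches at most $r+1$ masses, so at most $6(r+1)-2r=4r+6$ other springs are its neighbours. Declare each spring open with probability $1/5$. The open cluster of $e_0$ then equals $R$ with probability at least $(1/5)^r(4/5)^{4r+6}$. These events are disjoint and all require $e_0$ to be open, so
\[
\sum_R\zeta^{|R|}\le\tfrac15\big(\tfrac54\big)^6<0.763.
\]
The second term of (\ref{equ-young}) thus contributes at most $K_2$. Hence $T\le C_0+K\max(1,T)$, which proves (\ref{equ-crit}).

We return to the box distribution and show what the criterion implies for the normal modes. Suppose that (\ref{equ-crit}) holds uniformly for $E\ge14.8$, as will be verified below. Below, $C$ denotes constants independent of $S$ and $E$. By (\ref{equ-wood}),
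\begin{equation}
\langle|\mathcal{G}_S(x,y)|^s\rangle\le C\,\mathrm{e}^{-\mu|x-y|}. \label{equ-site}
\end{equation}
We follow the argument of Aizenman \cite{Aiz94}. Let $\Pi_E$ be the eigenprojections of $H_S$. For $e,f\in S$, write $\Pi_E(e,f)=\phi_e^{\rm T}\Pi_E\phi_f$ and
\[
Q(e,f)=\sum_{E\in I}\Pi_E(e,e)^{\varepsilon}\,|\Pi_E(e,f)|^s.
\]
Since $k_e$ enters as a rank-one perturbation, $\phi_e^{\rm T}\mathcal{G}_S\phi_f=\sigma(E)/(\kappa(E)-k_e)$. Here $\sigma$ and $\kappa$ do not depend on $k_e$, we have $\kappa'>0$, and $\sigma=1$ when $f=e$. Taking residues shows that $Q(e,f)$ is the sum of $|\sigma|^s/\kappa'$ over the solutions of $\kappa(E)=k_e$ in $I$.

The average of $Q(e,f)$ over $k_e$ is therefore the integral of $|\sigma|^s$ over those $E\in I$ with $\kappa(E)\in[1/2,3/2]$. For such $E$ we have $|\kappa-k_e|\le1$, and so $|\sigma|\le|\phi_e^{\rm T}\mathcal{G}_S\phi_f|$ for every value of $k_e$. Hence
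\begin{equation}
\langle Q(e,f)\rangle\le\int_I\big\langle|\phi_e^{\rm T}\mathcal{G}_S\phi_f|^s\big\rangle\,\mathrm{d}E. \label{equ-Q}
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_{E\in I}|\Pi_E(e,f)|\le[Q(e,f)Q(f,e)]^{1/2}$. Also $\Pi_E\delta_x=E^{-1}\sum_{e\ni x,\,e\in S}k_e\Pi_E\phi_e$. Together with (\ref{equ-site}) and (\ref{equ-Q}), these yield
\[
\Big\langle\sum_{E\in I}|\delta_x^{\rm T}\Pi_E\delta_y|\Big\rangle\le C\,\mathrm{e}^{-\mu|x-y|}.
\]

As $S$ grows, $H_S$ converges strongly to $H$, and the total variation of a spectral measure on the open interval $I$ is lower semicontinuous under this limit. Fatou's lemma then gives (\ref{equ-main}), with rate $\mu$. In particular, the supremum in (\ref{equ-main}) is almost surely summable in $y$ against $\mathrm{e}^{\mu|x-y|/2}$, for every $x$. The RAGE theorem excludes continuous spectrum in $I$ (see \cite{AizW15}). The projections of the vectors $\delta_x$ onto the eigenspaces decay exponentially and span those eigenspaces, as claimed.

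The same bound controls the TMM. Let $U_l$ hold the displacements in layer $l$ of an $M\times M$ bar with free side faces. Equation (\ref{equ-dyna}) gives $(U_{L+1},U_L)=\mathbb{T}_L(U_1,U_0)$, where $\mathbb{T}_L$ is a product of transfer matrices. The growth rates of its $2M^2$ singular values exist almost surely \cite{Ose68}. They come in pairs of opposite sign, because $\mathbb{T}_L$ is symplectic up to bounded changes of basis. Thus $\gamma_{\text{min}}=1/\lambda(M,\omega^2)$ is the $M^2$th largest rate.

Let $S$ consist of the springs within layers $1$ to $L$, and take $U_0=U_1$. The springs between layers $0$ and $1$ then carry no force, so the only force acting on $S$ from outside is applied to layer $L$. If $\mathcal{G}_{1L}$ is the block of $\mathcal{G}_S$ between layers $1$ and $L$, this gives
\[
\|U_1\|\le\tfrac32\,\|\mathcal{G}_{1L}\|\,\|U_L-U_{L+1}\|.
\]
On the $M^2$-dimensional subspace $U_0=U_1$, the matrix $\mathbb{T}_L$ therefore stretches every vector by at least $1/(3\|\mathcal{G}_{1L}\|)$. The same number is then a lower bound for its $M^2$th singular value. By (\ref{equ-site}), Markov's inequality and the Borel-Cantelli lemma, $\limsup_L L^{-1}\ln\|\mathcal{G}_{1L}\|\le-\mu/s$ almost surely. We conclude that
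\begin{equation}
\lambda(M,\omega^2)\le s/\mu\qquad\text{for all }M. \label{equ-lam}
\end{equation}

It remains to verify the criterion. We choose
\begin{equation}
w^{-1}=10+\tfrac1{16},\quad \varepsilon=\tfrac1{40},\quad \mu=0.01,\quad \theta=0.8,\quad \beta=0.541,\quad \eta_r=\frac{14^{-r}}{2000}.
\end{equation}
We take $N=10$ and $t_j=1$ for $j\le6$, with the remaining $t_j$ given in table \ref{tab-crit}.

To find $p$, let $\delta=1/16$ and $g(\delta)=(12+\delta-H_0)^{-1}(0,0)$. The sum of $w^n$ over all closed walks from a spring is $1/(1-p)=w^{-1}(w^{-1}-A)^{-1}(e,e)$, where $A$ is the adjacency matrix of all springs. The Woodbury identity and cubic symmetry give
\[
(w^{-1}-A)^{-1}(e,e)=\frac{1+\phi_e^{\rm T}(12+\delta-H_0)^{-1}\phi_e}{12+\delta}=\frac13\Big[\frac2{12+\delta}+g(\delta)\Big].
\]
Watson's integral \cite{Wat39} is $g(0)=0.252731\ldots$. Measured from the top of the band, the dispersion is $\Omega(q)=\sum_i2(1-\cos q_i)\le\|q\|^2$. Restricting the Brillouin zone to the ball $\|q\|\le\pi$, we have
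\[
g(0)-g(\delta)=\int\frac{\delta}{\Omega(\Omega+\delta)}\frac{\mathrm{d}^3q}{(2\pi)^3}\ge\frac{\sqrt\delta}{2\pi^2}\arctan\frac{\pi}{\sqrt\delta}>0.01888.
\]
Hence $g(\delta)<0.23386$ and $1/(1-p)<1.3406$, so that $p<0.2541$.

For the moments we use $W=k/(E-2k)$ and $\rho=k^2/E$. Then
\[
a_j=\int_{1/2}^{3/2}\Big(\frac Ww\Big)^j\mathrm{d}k,\qquad b_j^2=\int_{1/2}^{3/2}\Big(\frac Ww\Big)^{2j}\frac{k^2}{E}\,\mathrm{d}k,\qquad c_j=\frac{9}{4E}Y^j,
\]
where $W_+=1.5/(E-3)$ and $Y=W_+/w$. All of these decrease with $E$, so it is enough to treat $E=14.8$, for which $Y<1.28$. The first moment is
\[
a_1=\frac1w\Big[\frac E4\ln\frac{E-1}{E-3}-\frac12\Big]<0.7981.
\]
For the others we substitute $k=EW/(1+2W)$. The weighted arithmetic-geometric mean inequality gives $1+2W\ge(1+2W_+)(W/W_+)^{3/E}$. Extending the integrals down to $W=0$, we obtain
\begin{align}
a_j&\le\frac32\,\frac{1-3/E}{j+1-6/E}\,Y^j\le\frac{1.196\times1.28^j}{j+0.594}, \label{equ-a}\\
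b_j&\le\Big[\frac{27}{8E}\,\frac{1-3/E}{2j+3-12/E}\Big]^{1/2}Y^j\le\frac{0.4264\times1.28^j}{\sqrt{2j+2.189}}, \label{equ-b}\\
c_j&\le0.15203\times1.28^j. \label{equ-c}
\end{align}
For $j=2,3,4,5$, equation (\ref{equ-a}) bounds $a_j$ by $0.756$, $0.698$, $0.699$ and $0.735$. The last expression in (\ref{equ-b}) increases with $j$, so $b_j\le0.498$ for $j\le6$. Together with table \ref{tab-crit}, this verifies (\ref{equ-cond}).

\begin{table}[h]
\caption{\label{tab-crit}The sequence $t_j$ and upper bounds on the quantities in the criterion, valid for $\Delta k=1$ and all $\omega^2\ge14.8$. The bounds follow from (\ref{equ-a})--(\ref{equ-c}) and are rounded upwards. Here $F_j=1.25a_j+67.625b_j$ and $D_j=\max\{F_j,\,1.25a_j+100c_j\}$.}
\centering
\begin{tabular}{llllllll}
\br
$j$ & $t_j$ & $t_j-t_{j+1}$ & $a_j$ & $b_j$ & $c_j$ & $F_j$ & $D_j$\\
\mr
6 & 1 & 0.10 & 0.798 & 0.498 & 0.669 & 34.7 & 67.9\\
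7 & 0.90 & 0.15 & 0.887 & 0.597 & 0.856 & 41.5 & 86.8\\
8 & 0.75 & 0.15 & 1.003 & 0.721 & 1.096 & 50.1 & 110.9\\
9 & 0.60 & 0.10 & 1.150 & 0.876 & 1.403 & 60.7 & 141.8\\
10 & 0.50 & 0.50 & 1.333 & 1.069 & 1.795 & 74.0 & 181.2\\
\br
\end{tabular}
\end{table}

Only $j=6,\dots,10$ contribute to (\ref{equ-K1}). We replace $F_j$ and $D_j$ by their tabulated bounds, which satisfy $D_j\le2.5F_j$. The square bracket in (\ref{equ-K1}) is then at most $8(r+2)F_j$, and
\[
\sum_j(t_j-t_{j+1})\,p^jF_j\le0.2541^6\,(3.470+1.582+0.486+0.100+0.155)<1.562\times10^{-3}.
\]
Since $\varepsilon/s=1/39$, the remaining factors are $s\times2000^{1/39}<1.185$ and the $r$th power of $\theta\mathrm{e}^\mu14^{1/39}<0.865$. The sequence $(r+2)\,0.865^r$ rises until $r=5$ and then falls, so
\[
\sum_{i\ge1}\sup_{r\ge i}\,(r+2)\,0.865^r=35\times0.865^5+0.865^6\Big(\frac8{0.135}+\frac{0.865}{0.135^2}\Big)<61.7.
\]
In (\ref{equ-K2}) we have $\varepsilon+2c_0<0.33$ and $\mathrm{e}^\mu/(14\zeta)<\mathrm{e}^{-1/8}$. For $r\ge2$ we also have $r(8r+2)\,\mathrm{e}^{-r/8}\le9r^2\mathrm{e}^{-r/8}<312$. Altogether,
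\begin{align}
K_1&<1.185\times8\times1.562\times10^{-3}\times61.7<0.92,\\
K_2&<0.763\times0.33\times312/2000<0.04.
\end{align}
Thus $K<0.96$ for every $E\ge14.8$, and (\ref{equ-crit}) holds uniformly. This proves (\ref{equ-main}). As $s/\mu=97.5$, equation (\ref{equ-lam}) proves (\ref{equ-bar}).

We have shown that $\omega_{\text{c}}^2\le14.8$ for $\Delta k=1$. Throughout the range $14.8\le\omega^2\le18$, the reduced localization length $\Lambda_M=\lambda/M$ tends to zero at least as fast as $100/M$. This range is more than half of the interval from $12.54$ to $18$ that the numerical work \cite{PinR11} identifies as localized, and it has been obtained without a scaling hypothesis, a fit or a limit of weak or strong disorder. The result does not reach the numerical estimate. Localization between $12.54$ and $14.8$, a matching lower bound on $\omega_{\text{c}}^2$ and the value of $\nu$ are not established here.

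\section*{References}

\begin{thebibliography}{99}

\bibitem{And58}
Anderson P~W 1958 {\em Phys. Rev.\/} {\bf 109} 1492--1505

\bibitem{SleO99}
Slevin K and Ohtsuki T 1999 {\em Phys. Rev. Lett.\/} {\bf 82} 382--385

\bibitem{FroS83}
Fr\"ohlich J and Spencer T 1983 {\em Commun. Math. Phys.\/} {\bf 88} 151--184

\bibitem{AizM93}
Aizenman M and Molchanov S 1993 {\em Commun. Math. Phys.\/} {\bf 157} 245--278

\bibitem{Aiz94}
Aizenman M 1994 {\em Rev. Math. Phys.\/} {\bf 6} 1163--1182

\bibitem{Sch15}
Schenker J 2015 {\em Lett. Math. Phys.\/} {\bf 105} 1--9 ArXiv: 1305.6987

\bibitem{Elg09}
Elgart A 2009 {\em Duke Math. J.\/} {\bf 146} 331--360 ArXiv: 0804.3347

\bibitem{OAI26}
OpenAI 2026 Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three {\em Preprint\/} github.com/openai/math

\bibitem{AizSFH01}
Aizenman M, Schenker J~H, Friedrich R~M and Hundertmark D 2001 {\em Commun. Math. Phys.\/} {\bf 224} 219--253

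\bibitem{AkiO98}
Akita Y and Ohtsuki T 1998 {\em J. Phys. Soc. Jpn.\/} {\bf 67} 2954--2955

\bibitem{MonG10}
Monthus C and Garel T 2010 {\em Phys. Rev. B\/} {\bf 81} 224208

\bibitem{PinR11}
Pinski S~D and R\"omer R~A 2011 Study of the localization-delocalization transition for phonons via transfer matrix method techniques ArXiv: 1102.0790

\bibitem{PinSR12}
Pinski S~D, Schirmacher W and R\"omer R~A 2012 {\em EPL\/} {\bf 97} 16007

\bibitem{MosRS26}
Mossa S, Ruocco G and Schirmacher W 2026 Classical versus quantum Anderson localization in disordered systems ArXiv: 2606.28262

\bibitem{PinSWR12}
Pinski S~D, Schirmacher W, Whall T and R\"omer R~A 2012 {\em J. Phys.: Condens. Matter\/} {\bf 24} 405401 ArXiv: 1205.0664

\bibitem{Far87}
Faris W~G 1987 Localization for a random discrete wave equation {\em Random Media\/} (IMA Vol. Math. Appl. 7) ed G Papanicolaou (New York: Springer)

\bibitem{FigK94}
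Figotin A and Klein A 1994 {\em J. Stat. Phys.\/} {\bf 76} 985--1003

\bibitem{AmmFJQU26}
Ammari H, Fu X, Jing W, Qiu J and Uhlmann A 2026 Anderson localisation in infinite and finite resonator crystals with long-range interactions ArXiv: 2611.03286

\bibitem{KunS80}
Kunz H and Souillard B 1980 {\em Commun. Math. Phys.\/} {\bf 78} 201--246

\bibitem{GarM90}
G\"artner J and Molchanov S~A 1990 {\em Commun. Math. Phys.\/} {\bf 132} 613--655

\bibitem{Kes82}
Kesten H 1982 {\em Percolation Theory for Mathematicians\/} (Boston: Birkh\"auser)

\bibitem{AizW15}
Aizenman M and Warzel S 2015 {\em Random Operators\/} (Providence: American Mathematical Society) chapters 2 and 7

\bibitem{Ose68}
Oseledec V~I 1968 {\em Trans. Moscow Math. Soc.\/} {\bf 19} 197--231

\bibitem{Wat39}
Watson G~N 1939 {\em Quart. J. Math.\/} {\bf 10} 266--276

\end{thebibliography}
\end{document}
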